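# Up the scales and down again: a one-page proof of the Morris–Peres mixing bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Peres bounded the uniform mixing time of a lazy, possibly non-reversible Markov chain by an integral of its conductance profile. The known proofs first obtain an $L^2$ estimate, from evolving sets or from the spectral profile, and then combine it with the same estimate for the time-reversed chain. We prove the pointwise bound directly, by updating the two numbers $\alpha,\beta$ in the inequality
$$|p^n(x,A)-\pi(A)|\le\alpha\sqrt{\pi(A)}+\beta\,\pi(A).$$
The proof quotes nothing beyond Jensen's inequality. It also lowers the leading constant from 4 to 3.

## 1. The theorem

Let $P=(p(x,y))$ be a Markov kernel on a countable set $V$, with a strictly positive stationary distribution $\pi$. Reversibility is not assumed. The chain is *lazy* if $p(v,v)\ge\frac12$ for all $v$. Put
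$$Q(A,B)=\sum_{v\in A,\,w\in B}\pi(v)p(v,w),\qquad \Phi_A=\frac{Q(A,A^c)}{\pi(A)},$$
and define the conductance profile
$$\Phi(u)=\inf\{\Phi_A:\ 0<\pi(A)\le\min(u,\tfrac12)\}.$$
An empty infimum is read as 1, so $\Phi:[0,\infty)\to[0,1]$ is nonincreasing. Fix $\epsilon>0$. For $v\in V$ let
$$J(v)=\int_{4\pi(v)}^{4/\epsilon}\frac{du}{u\,\Phi(u)^2}\in[0,\infty],$$
with $J(v)=0$ if $\pi(v)\ge1/\epsilon$.

**Theorem (Morris–Peres [MP, Theorem 1]).** *If the chain is lazy and $n\ge1+4\max\{J(x),J(y)\}$, then*
$$\left|\frac{p^n(x,y)}{\pi(y)}-1\right|\le\epsilon.\tag{1}$$

This strengthened a total variation bound of Lovász and Kannan [LK]. I know of two methods of proof.

- **Evolving sets.** The original proof [MP] studies a Markov chain on subsets of $V$ and its Doob transform. Montenegro [M] streamlined and refined it; see also [MT].
- **The spectral profile.** Goel, Montenegro and Tetali [GMT], working with finite chains, use Dirichlet forms and a local Cheeger inequality. For lazy chains they obtain the same constant 4.

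Both methods reach (1) through an $L^2$ bound for the chain and another for its time reversal. The contribution of this note is a direct proof that needs neither. It gives a slightly stronger statement.

**Theorem A.** *If the chain is lazy and $n\ge\lceil J(x)\rceil+\lceil2J(y)\rceil$, then (1) holds.*

Theorem A contains the Morris–Peres theorem. Indeed, let $J=\max\{J(x),J(y)\}$. If $n\ge1+4J$, then $\lfloor n/2\rfloor\ge2J$, and so $n\ge2\lceil2J\rceil$.

## 2. Proof of Theorem A

Fix $x,y$ and let $\nu_n=p^n(x,\cdot)-\pi$. For a function $g$, write $\nu_n(g)=\sum_v\nu_n(v)g(v)$, and similarly $\pi(g)$. By stationarity, $\nu_{n+1}(g)=\nu_n(Pg)$.

Call a pair $(\alpha,\beta)$ of nonnegative numbers *valid at time $n$* if
$$|\nu_n(A)|\le\alpha\sqrt a+\beta a\qquad\text{for all }A\subseteq V.$$
Here and below, $a$ stands for $\pi(A)$.

### Step 1. One step of the chain

*If $(\alpha,\beta)$ is valid at time $n$, then for all $A$,*
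$$|\nu_{n+1}(A)|\le\bigl(1-\tfrac12\Phi(a)^2\bigr)\alpha\sqrt a+\beta a.\tag{2}$$

We have $\nu_{n+1}(A)=-\nu_{n+1}(A^c)$, and the right side of (2) is nondecreasing in $a$. So we may assume $0<a\le\frac12$.

Every $g:V\to[0,1]$ is an average of indicators, $g=\int_0^1\mathbf 1_{\{g>r\}}\,dr$. Validity and Jensen's inequality therefore give
$$|\nu_n(g)|\le\alpha\sqrt{\pi(g)}+\beta\,\pi(g).\tag{3}$$

By laziness, $f=2P\mathbf 1_A-\mathbf 1_A$ takes values in $[0,1]$. Let $g_-=\min(\mathbf 1_A,f)=f\mathbf 1_A$ and $g_+=\max(\mathbf 1_A,f)$. Then $P\mathbf 1_A=\frac12(g_-+g_+)$, and
$$\pi(g_-)=2Q(A,A)-a=a(1-2\Phi_A),\qquad \pi(g_+)=2a-\pi(g_-)=a(1+2\Phi_A).$$
Applying (3) to $g_-$ and $g_+$ yields
$$|\nu_{n+1}(A)|\le\frac{\sqrt{1-2\Phi_A}+\sqrt{1+2\Phi_A}}2\,\alpha\sqrt a+\beta a.$$
The square of the fraction is $\frac12+\frac12\sqrt{1-4\Phi_A^2}\le1-\Phi_A^2$, so the fraction is at most $1-\frac12\Phi_A^2$. Since $\Phi_A\ge\Phi(a)$, this proves (2).

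### Step 2. Two update rules

*Let $s>0$ and $\delta=\delta(s):=\frac12\Phi(4/s^2)^2\in[0,\frac12]$.*

**(U)** *If $(s,0)$ is valid at time $n$, then $\bigl((1-\delta)s,\ 0\bigr)$ is valid at time $n+1$.*

**(D)** *If $(\alpha,\beta)$ is valid at time $n$, then $\bigl((1-\delta)\alpha,\ \beta+\frac12\delta\alpha s\bigr)$ is valid at time $n+1$.*

For sets with $s\sqrt a\le2$ we have $\frac12\Phi(a)^2\ge\delta$, so both bounds follow from (2).

For sets with $s\sqrt a>2$, the bound claimed in (U) exceeds 1, so it holds trivially. The bound claimed in (D) is
$$\alpha\sqrt a+\beta a+\delta\alpha\sqrt a\,\bigl(\tfrac12s\sqrt a-1\bigr)\ \ge\ \alpha\sqrt a+\beta a,$$
so it follows from (2).

### Step 3. Up from $x$, then down to $y$

Define two nonincreasing positive sequences by
$$s_0=\pi(x)^{-1/2},\qquad s_{j+1}=\bigl(1-\delta(s_j)\bigr)s_j,$$
$$t_0=\pi(y)^{-1/2},\qquad t_{j+1}=\bigl(1-\tfrac12\delta(t_j)\bigr)t_j.$$

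The pair $(s_0,0)$ is valid at time 0. Indeed, if $x\in A$ then $|\nu_0(A)|\le1\le s_0\sqrt a$, and otherwise $|\nu_0(A)|=a\le s_0\sqrt a$. By (U), the pair $(s_k,0)$ is valid at time $k$.

Now apply (D) $\ell$ times, with $s=t_{\ell-1},t_{\ell-2},\dots,t_0$ in that order. When (D) with $s=t_j$ turns $(\alpha,\beta)$ into $(\alpha',\beta')$, we have
$$\alpha't_j+\beta'=\alpha t_{j+1}+\beta.\tag{4}$$
Hence the final pair $(\alpha,\beta)$, which is valid at time $k+\ell$, satisfies $\alpha t_0+\beta=s_kt_\ell$. Taking $A=\{y\}$ and dividing by $\pi(y)$ gives
$$\left|\frac{p^{k+\ell}(x,y)}{\pi(y)}-1\right|\le s_k\,t_\ell\qquad\text{for all }k,\ell\ge0.\tag{5}$$

### Step 4. Counting the steps

Let $u_j=4/s_j^2$. Then $u_0=4\pi(x)$ and $\log(u_{j+1}/u_j)\ge2\delta(s_j)=\Phi(u_j)^2$.

Suppose $s_k>\sqrt\epsilon$, that is, $u_k<4/\epsilon$. The function $\Phi$ is nonincreasing, and it is positive on $[u_0,4/\epsilon)$ because $J(x)<\infty$. Therefore
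$$J(x)>\sum_{j<k}\int_{u_j}^{u_{j+1}}\frac{du}{u\,\Phi(u)^2}\ \ge\ \sum_{j<k}\frac{\log(u_{j+1}/u_j)}{\Phi(u_j)^2}\ \ge\ k.$$
So $s_k\le\sqrt\epsilon$ whenever $k\ge J(x)$.

In the same computation for $(t_j)$, each summand is at least $\frac12$. So $t_\ell\le\sqrt\epsilon$ whenever $\ell\ge2J(y)$. Taking $k=\lceil J(x)\rceil$ and $\ell=n-k$ in (5) proves the theorem. ∎

## 3. What is borrowed and what is new

**Borrowed.** Step 1 is the Lovász–Simonovits inequality [LS90, LS93], proved above in full. The evolving set proof contains essentially the same computation [MP, Section 4]; see [CKL] for the connection. Step 4 is the usual comparison of a recursion with an integral, as in [MP, Lemma 11]. Rule (D) is a dual counterpart of the truncation in [MP, Lemma 12].

Bounds of the form "square root plus linear" are familiar from local graph partitioning [ST, KL, OT], as is the use of the trivial bound 1 for large sets. There the scale and the linear term stay fixed, so every step is charged at the same worst-case conductance.

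**New.** Here the scale moves in both directions, and the linear term is allowed to grow.

Rule (U) moves the scale $s^{-2}$ up from $\pi(x)$ to $1/\epsilon$. On its own it bounds the relative error at $y$ only by $\sqrt{\epsilon/\pi(y)}$.

Rule (D) then brings the scale back down to $\pi(y)$. The number $\alpha t+\beta$ bounds the relative error on every set of mass at least $t^{-2}$. Identity (4) says that each step extends this bound to smaller sets without increasing it. The descent does the job for which earlier proofs need $L^2$ and time reversal.

The table lists what each complete proof has to supply.

| Task | Evolving sets [MP, M] | Spectral profile [GMT] | This proof |
|---|---|---|---|
| Objects introduced | Set-valued chain, its Doob transform, reversed chain | Dirichlet forms, spectral profile, reversed chain | A pair of numbers |
| Link to $p^n$ | Martingale property, duality formula, $\chi^2$ bound | Variance identity for $PP^*$, comparison of $PP^*$ with $P$ | Definition of validity |
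| Gain from conductance | Equivalent of Step 1 | Co-area formula, Cheeger inequality, median argument, rescaling by laziness | Step 1 |
| Choice of scale | Truncation lemma | Truncation lemma | Step 2 |
| Pointwise bound | $L^2$ bound for the reversed chain, Cauchy–Schwarz | $L^2$ bound for the reversed chain, Cauchy–Schwarz | Identity (4), then $A=\{y\}$ |
| Step count | Integral comparison | Integral comparison | Step 4 |

## 4. The other forms of the theorem

Section 2 does not depend on this section. Here we check that the same argument gives the other versions stated in [MP].

Steps 2–4 use only three facts: inequality (2), the bound $|\nu_n(A)|\le1$, and the validity of $(s_0,0)$ at time 0. So if (2) holds with a nonincreasing function $\eta:[0,\infty)\to[0,\frac12]$ in place of $\frac12\Phi^2$, then Theorem A holds with $2\eta$ in place of $\Phi^2$.

### 4.1 The mixing time, with exact rounding

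Let the chain be finite and lazy, and put $\pi_*=\min_v\pi(v)$ and $J_*=\max_vJ(v)$. Let $\tau(\epsilon)$ be the first time at which (1) holds for all $x,y$. Theorem 1 of [MP] also states that $\tau(\epsilon)\le1+4J_*$.

Theorem A gives $\tau(\epsilon)\le\lceil J_*\rceil+\lceil2J_*\rceil$, which is at most $1+4J_*$ when $J_*\ge\frac12$.

If $J_*<\frac12$, apply (U) once with $s=\pi_*^{-1/2}$, so that $\delta=\frac12\Phi(4\pi_*)^2$. Every relative error at time 1 is then at most $e^{-\delta}/\pi_*$. This is at most $\epsilon$, because
$$\log\frac1{\epsilon\pi_*}\le\Phi(4\pi_*)^2J_*\le\delta.$$
Thus $\tau(\epsilon)\le1$ in this case.

### 4.2 Other holding probabilities ([MP, Theorem 5])

Suppose $p(v,v)\ge\gamma$ for all $v$, where $0<\gamma<1$. Then $\Phi_A\le1-\gamma$, and we read an empty infimum as $1-\gamma$. Put
$$w=\min(\gamma,1-\gamma),\qquad c=2(1-\gamma)^2/w.$$

In Step 1 take $f=(P\mathbf 1_A-\gamma\mathbf 1_A)/(1-\gamma)$, which has values in $[0,1]$, and define $g_\pm$ as before. Then
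$$P\mathbf 1_A=wg_-+wg_++(\gamma-w)\mathbf 1_A+(1-\gamma-w)f$$
is a convex combination. Moreover $\pi(f)=a$ and $\pi(g_\pm)=a(1\pm z)$, where $z=\Phi_A/(1-\gamma)$.

Apply (3) to each term, and use $\sqrt{1-z}+\sqrt{1+z}\le2-z^2/4$ from Step 1. This gives (2) with $\eta=\Phi^2/(2c)$. Hence (1) holds whenever
$$n\ge\lceil cJ(x)\rceil+\lceil2cJ(y)\rceil.\tag{6}$$

For $\gamma\le\frac12$ we have $c\le(1-\gamma)^2/\gamma^2$, which is the factor in [MP]. The order $1/\gamma$ was already obtained in [GMT].

### 4.3 Infinite stationary measures ([MP, Theorem 2])

Let $\pi$ be an infinite stationary measure, and let $\Phi(u)=\inf\{\Phi_A:0<\pi(A)\le u\}$. Take $\nu_n=p^n(x,\cdot)$ and consider only sets of finite mass. Omit the reduction to $a\le\frac12$ in Step 1.

Each function $g$ used has $\pi(g)<\infty$, so its level sets $\{g>r\}$ have finite mass for $r>0$. The rest of the proof is unchanged. If $p(v,v)\ge\gamma$ for all $v$, it gives $p^n(x,y)\le\epsilon\,\pi(y)$ under condition (6).

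### 4.4 Continuous time ([MP, Theorem 13])

Let $V$ be finite, and do not assume laziness. Apply (6) to the kernel $I+h(P-I)$, where $h=t/n\le\frac12$. This kernel has profile $h\Phi$, and we may take $\gamma=1-h$, so $c=2h$. Condition (6) becomes
$$n\ge\lceil2J(x)/h\rceil+\lceil4J(y)/h\rceil.$$
It holds for all large $n$ if $t>2J(x)+4J(y)$. Letting $n\to\infty$ and using continuity in $t$, we get
$$\left|\frac{e^{t(P-I)}(x,y)}{\pi(y)}-1\right|\le\epsilon\qquad\text{for }t\ge2J(x)+4J(y).$$
The total constant here is 6. It is 8 in [MP], while [GMT] obtain 4.

### 4.5 The root profile ([MP, Theorem 4])

Let $\pi$ be a probability measure, and do not assume laziness. Put $A_r=\{v:Q(A,v)\ge r\pi(v)\}$, so that $\int_0^1\pi(A_r)\,dr=a$. Let
$$\psi_A=1-\int_0^1\sqrt{\pi(A_r)/a}\;dr\in[0,1],$$
and define $\psi(u)$ from $\psi_A$ as $\Phi(u)$ was defined from $\Phi_A$.

Given $g$ with $\pi(g)=0$ and $\pi(g^2)\le1$, take $\nu_n(v)=\pi(v)P^ng(v)$. Then $\nu_n(V)=0$ and
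$$\nu_{n+1}(A)=\sum_v\nu_n(v)\frac{Q(A,v)}{\pi(v)}=\int_0^1\nu_n(A_r)\,dr.$$
So (2) holds with $\eta=\psi$. By Cauchy–Schwarz, $(1,0)$ is valid at time 0.

Now use only rule (D), for which $\eta\le1$ suffices. Steps 3 and 4 give
$$|P^ng(y)|\le t_n\le\sqrt\epsilon\qquad\text{for }n\ge\int_{4\pi(y)}^{4/\epsilon}\frac{du}{u\,\psi(u)}.$$
Taking the supremum over $g$ yields $\sum_v\pi(v)\bigl(p^n(y,v)/\pi(v)-1\bigr)^2\le\epsilon$, which is the assertion of [MP, Theorem 4].
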